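\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\se}{\mathsf e}
\newcommand{\sv}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Variance of real zeros of random orthogonal polynomial systems on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $d$ independent Gaussian linear combinations of the orthonormal polynomials of degree $\le n$ for a weight, bounded above and below, on an arbitrary convex body in $\R^d$. We prove that the total number of their common real zeros is asymptotically normal, and that its variance is asymptotic to $cn^d$, where $c>0$ is explicit and does not depend on the weight. No smoothness of the boundary or of the weight is assumed. For zeros in the interior of the support, the same conclusions hold without convexity.
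\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $\mu$ be a finite positive measure on $\R^d$ whose support $\Omega$ is compact and has interior points. Let $\Pi_n$ be the space of real polynomials of total degree $\le n$, with the norm $\|\cdot\|$ of $L^2(\mu)$, and let $\{p_\alpha\}_{|\alpha|\le n}$ be an orthonormal basis of it. We study the random system
\begin{equation}\label{eq1.1}
G_n(x)=\sum_{|\alpha|\le n}a_\alpha p_\alpha(x)=0,
\end{equation}
where the $a_\alpha$ are independent standard Gaussian vectors in $\R^d$. These are $d$ equations in $d$ unknowns, and their law does not depend on the basis. Write $N_n(A)$ for the number of solutions in $A\subset\R^d$. By the theorems of Sard and B\'ezout, $N_n(\R^d)\le n^d$ almost surely.

In one variable the subject is well developed. For the monomial basis, Kac \cite{Kac} found the mean number of real zeros and Maslova \cite{Mas} its variance, both of order $\log n$. Orthogonal polynomials give many more real zeros. Das \cite{Das} obtained the mean $n/\sqrt3$ for the Legendre weight, and Lubinsky, Pritsker and Xie \cite{LPX} extended this to general measures. Granville and Wigman \cite{GW} established the variance asymptotics and the central limit theorem for trigonometric polynomials. Lubinsky and Pritsker \cite{LP} then showed that, for uniformly bounded orthonormal polynomials, the variance in an interior interval is asymptotic to $n$ times a universal multiple of the equilibrium measure of the interval. Under the same hypotheses, Do, H.~Nguyen, O.~Nguyen and Pritsker \cite{DNNP} proved asymptotic normality. They asked whether the edges can be included.

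For systems, the basic example is the Kostlan--Shub--Smale ensemble, which has $n^{d/2}$ real solutions on average \cite{SS}. Its variance and central limit theorem are due to Armentano, Aza\"is, Dalmao and Le\'on \cite{AADL}; see also Letendre and Puchol \cite{LeP}. Ancona, Gass, Letendre and Stecconi \cite{AGLS} proved limit theorems for general Gaussian fields, assuming a scaling limit, nondegeneracy and decay of correlations. For \eqref{eq1.1}, the covariance is the reproducing kernel of $\Pi_n$. Its interior scaling limit was found by Kro\'o and Lubinsky \cite{KL} for the ball and the simplex, and by Huang \cite{Hua} for centrally symmetric convex bodies. We know of no earlier result on the fluctuations of \eqref{eq1.1} for $d\ge2$.

Our aim is to determine the fluctuations of the total number $N_n(\R^d)$ of real solutions, in every dimension and for every convex body. The main difficulty lies outside $\Omega$. When $d=1$, the zeros there are so few that their number alone controls their variance. When $d\ge2$, the natural bound for their number is about $n^{d-1}$, which is at least the standard deviation $n^{d/2}$. They must therefore be shown to decorrelate, in a region where no kernel asymptotics are at hand.

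We write $\|P\|_E$ for the supremum norm on a set $E$, and $|E|$ for its volume.

\begin{defn}\label{defn1.1}
The measure $\mu$ is \emph{regular} if for each $\eps>0$ there are a neighborhood $\Omega'$ of $\Omega$ and a constant $C$ such that $\|P\|_{\Omega'}\le Ce^{\eps n}\|P\|$ for all $n$ and all $P\in\Pi_n$.
\end{defn}

This holds if $\mu$ has the Bernstein--Markov property and the Siciak extremal function of $\Omega$ is continuous. For an interior point $x$ of $\Omega$, put
\begin{equation}\label{eq1.2}
B_x=\overline{\operatorname{conv}}\Big\{\frac{\nabla P(x)}{k}:\ k\ge1,\ P\in\Pi_k,\ \|P\|_\Omega\le1\Big\},
\qquad \omega(x)=\frac{d!\,|B_x|}{(2\pi)^d}.
\end{equation}
By Bernstein's inequality, $B_x$ is a convex body symmetric about the origin. It depends only on $\Omega$ and $x$. For any such body $B$, let $f_B:\R^d\to\R^d$ be the stationary Gaussian field whose components are independent, centered, and have covariance
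\[
S_B(u)=\frac1{|B|}\int_Be^{iu\cdot\xi}\,d\xi .
\]
Let $\rho_1^B$ and $\rho_2^B(u)$ be the one-point and two-point intensities of its zeros, and set
\begin{equation}\label{eq1.3}
\se(B)=\frac{(2\pi)^d}{d!\,|B|}\,\rho_1^B,\qquad
\sv(B)=\frac{(2\pi)^d}{d!\,|B|}\Big(\rho_1^B+\int_{\R^d}\big\{\rho_2^B(u)-(\rho_1^B)^2\big\}\,du\Big).
\end{equation}
Both numbers are invariant under linear transformations of $B$.

\begin{thm}\label{thm1.2}
Let $\Omega\subset\R^d$ be a convex body. Let $d\mu=\mu'dx$ on $\Omega$, where $\mu'$ is measurable and lies between two positive constants. Then
\begin{align}
\lim_{n\to\infty}n^{-d}\,\E[N_n(\R^d)]&=\int_\Omega\se(B_x)\,\omega(x)\,dx,\label{eq1.4}\\
\lim_{n\to\infty}n^{-d}\Var[N_n(\R^d)]&=\int_\Omega\sv(B_x)\,\omega(x)\,dx\in(0,\infty),\label{eq1.5}
\end{align}
and, in distribution,
\begin{equation}\label{eq1.6}
\frac{N_n(\R^d)-\E[N_n(\R^d)]}{\sqrt{\Var[N_n(\R^d)]}}\longrightarrow\mathcal N(0,1).
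\end{equation}
\end{thm}

Convexity is not needed in the interior of the support.

\begin{thm}\label{thm1.3}
Let $\mu$ be regular. Suppose that on an open set $U$ it is absolutely continuous, with density $\mu'$ between two positive constants. Let $A$ be a Borel set with $\overline A\subset U$, $|A|>0$ and $|\partial A|=0$. Then \eqref{eq1.4}--\eqref{eq1.6} hold for $N_n(A)$, with the integrals taken over $A$.
\end{thm}

The mean in \eqref{eq1.4} has a sharp lower bound.

\begin{cor}\label{cor1.4}
In Theorem \ref{thm1.2} we have $\int_\Omega\omega\,dx=1$, and the limit $\kappa$ in \eqref{eq1.4} satisfies $\kappa\ge(d+2)^{-d/2}$, with equality for a ball. If $d\ge2$, then $N_n(\R^d)/n^d\to\kappa$ almost surely. In the plane, $\kappa=1/4$ for a disk and $\kappa=\pi/12$ for a square.
\end{cor}

\begin{rems}
(a) Lemma \ref{lem2.3}(a) and the weak convergence theorem of \cite{BBW} show that on $U$ the function $\omega$ is the density of the pluripotential equilibrium measure of $\Omega$. We do not use this fact.

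(b) For $d=1$ every $B_x$ is an interval, $\se=1/\sqrt3$, and $\sv$ is the constant of \cite{LP}. For $d\ge2$ the limits still do not depend on the weight, but the local constants depend on the shape of $B_x$. The quantity $\se(B)$ also arises for random trigonometric systems; see Kazarnovskii \cite{Kaz}.

(c) No bound on the individual $p_\alpha$ is assumed. The pointwise decay of correlations used in \cite{LP,DNNP} is replaced by Bessel inequalities. The Gaussian law of the coefficients is essential to the proofs.

(d) The division into central and tail terms follows \cite{LP}. We use Dubiner's metric \cite{Dub} and the fast decreasing polynomials of Dai and Prymak \cite{DP}. Lemma \ref{lem3.1} is a form of the known description of the extremal function by ellipses and simplices; see Ma`u \cite{Mau}. For symmetric convex bodies, the kernel limit in Lemma \ref{lem2.3}(a) is that of \cite{Hua}, and the use of Paley--Wiener spaces for such limits goes back to Lubinsky \cite{Lub}. The main new steps are Lemmas \ref{lem6.1} and \ref{lem6.3}, which control the exterior.
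\end{rems}

Section \ref{sec2} deduces the results from five lemmas. Section \ref{sec3} contains polynomial inequalities on convex bodies. Section \ref{sec4} treats the tail and boundary terms, Section \ref{sec5} the central term, and Section \ref{sec6} the exterior term. The Kac--Rice estimates are proved in the appendix.

Throughout, $n$ is large, and $C,c$ are positive constants, independent of $n$, that may change from line to line. We write $\cT_k$ for the Chebyshev polynomials and $\D_R$ for the polydisk of radius $R$ about $0$ in $\C^d$. For $Z\subset\R^d$ we put $Z^\C=Z+iZ$. The linear part of an affine function $\ell$ is denoted by $\ell'$.

\section{The proofs of Theorems \ref{thm1.2}, \ref{thm1.3} and Corollary \ref{cor1.4}}\label{sec2}

Each component of $G_n$ has covariance
\[
K_n(x,y)=\sum_{|\alpha|\le n}p_\alpha(x)p_\alpha(y).
\]
For $P\in\Pi_n$ put $P^\circ(x)=P(x)/\sqrt{K_n(x,x)}$. Let $\Lambda(x)=\sum_\alpha\nabla p_\alpha^\circ(x)\nabla p_\alpha^\circ(x)^T$, and define $J_x:\Pi_n\to\R^{d+1}$ by
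\[
J_xP=\big(P^\circ(x),\ \Lambda(x)^{-1/2}\nabla P^\circ(x)\big).
\]
Then $J_xJ_x^*=I$. Calling the pair $(P(x),\nabla P(x))$ the \emph{jet} of $P$ at $x$, we therefore have
\begin{equation}\label{eq2.1}
|J_xP|=\min\{\|Q\|:\ Q\in\Pi_n\text{ has the same jet at $x$ as }P\}.
\end{equation}
We apply $J_x$ to $G_n$ componentwise. Let $r(x,y)$ be the Hilbert--Schmidt norm of $J_xJ_y^*$. For $0\le\theta\le1$, put $G_n^\theta=\theta G_n+\sqrt{1-\theta^2}\,\widetilde G_n$, where $\widetilde G_n$ is an independent copy of $G_n$, and let $N_n^\theta$ count the zeros of $G_n^\theta$.

\begin{lem}\label{lem2.1}
Let $A\subset\R^d$ be a Borel set.

\emph{(a)} $\E[N_n(A)]=\int_A\rho_1\,dx$, where $\rho_1=\Gamma(\frac{d+1}2)\pi^{-(d+1)/2}\sqrt{\det\Lambda}$.

\emph{(b)} The expected number of zeros $x\in A$ with $|\det\nabla G_n(x)|\le\eta K_n(x,x)^{d/2}$ is at most $\eta|A|$.

\emph{(c)} On the set where $r(x,y)\le\frac12$, the pairs $(x,y)$ with $G_n(x)=G_n^\theta(y)=0$ have an intensity $\rho_2^\theta$, and
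\[
|\rho_2^\theta(x,y)-\rho_1(x)\rho_1(y)|\le Cr(x,y)^2\rho_1(x)\rho_1(y),
\]
where $C$ depends only on $d$.

\emph{(d)} For $\theta<1$, we have $\E[N_n^\theta(A)\mid G_n]=\int_A\psi_\theta(J_xG_n)\rho_1(x)\,dx$. The function $\psi_\theta$ is smooth and depends only on $\theta$ and $d$. Its derivatives of order $\le2$ at $\zeta$ are $O((1+|\zeta|)^d)$.
\end{lem}
\begin{proof}
See the appendix.
\end{proof}

The next two lemmas assume the hypotheses of Theorem \ref{thm1.3}. For $i,j\in\mathbb Z^d$ let
\[
I_j=\frac{j+[0,1)^d}{n},\qquad \Xi^\theta_{ij}=\Cov\big[N_n(A\cap I_i),N_n^\theta(A\cap I_j)\big].
\]
The tail term is the sum of these covariances over $|i-j|>R$, and the central term is the rest.

\begin{lem}\label{lem2.2}
\emph{(a)} For all $i\in\mathbb Z^d$, $P\in\Pi_n$ and $p\ge1$,
\begin{gather*}
\E[N_n(A\cap I_i)^4]\le C,\qquad \sum_j\sup_\theta|\Xi_{ij}^\theta|\le C,\\
\int_A|J_xP|^2\rho_1(x)\,dx\le C\|P\|^2,\qquad \E\sup_{x\in A}|J_xG_n|^p\le C_pn^d.
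\end{gather*}

\emph{(b)} $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\,n^{-d}\sum_{|i-j|>R}|\Xi_{ij}^\theta|=0$.
\end{lem}
\begin{proof}
See Section \ref{sec4}.
\end{proof}

\begin{lem}\label{lem2.3}
Let $x\in U$ be a Lebesgue point of $\mu'$.

\emph{(a)} Locally uniformly for $u,v\in\C^d$,
\[
\lim_{n\to\infty}n^{-d}\mu'(x)K_n\Big(x+\frac un,x+\frac vn\Big)=\frac{|B_x|}{(2\pi)^d}\,S_{B_x}(u-v).
\]

\emph{(b)} Let $x$ be interior to $A$ and let $j=\lfloor nx\rfloor$. Then $\E[N_n(I_j)]\to\se(B_x)\omega(x)$. For each $k\in\mathbb Z^d$, the limit $\Xi_k^\theta(x)=\lim_n\Xi^\theta_{j,j+k}$ exists and is continuous in $\theta\in[0,1]$. Moreover,
\[
\sum_k\Xi_k^1(x)=\sv(B_x)\omega(x)>0.
\]
\end{lem}
\begin{proof}
See Section \ref{sec5}.
\end{proof}

The last two lemmas assume the hypotheses of Theorem \ref{thm1.2}. For $s,h>0$ put
\[
\Omega_s=(1+s)\Omega-s\Omega,\qquad A_h=\{x:\ \dist(x,\R^d\setminus\Omega)>h\}.
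\]

\begin{lem}\label{lem2.4}
Let $n\ge h^{-1/2}$ and $E=\Omega_{n^{-2}}\setminus A_h$. Then, with $C$ independent of $h$,
\[
\E[N_n(E)]+\Var[N_n(E)]+\int_EK_n(x,x)\,d\mu(x)\le C\sqrt h\,n^d.
\]
\end{lem}
\begin{proof}
See Section \ref{sec4}.
\end{proof}

\begin{lem}\label{lem2.5}
Let $E=\R^d\setminus\Omega_{n^{-2}}$. Then
\[
\E[N_n(E)]\le n^{d-1}(\log n)^C,\qquad \Var[N_n(E)]\le n^{d-1/2}(\log n)^C.
\]
\end{lem}
\begin{proof}
See Section \ref{sec6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
We have $n^{-d}\E[N_n(A)]=\int\E[N_n(A\cap I_{\lfloor nx\rfloor})]\,dx$. Lemmas \ref{lem2.2}(a) and \ref{lem2.3}(b) give the mean by bounded convergence. Similarly, put
\[
v_n(\theta)=n^{-d}\Cov[N_n(A),N_n^\theta(A)]=\int\sum_k\Xi^\theta_{\lfloor nx\rfloor,\lfloor nx\rfloor+k}\,dx .
\]
By Fatou's lemma, $\sum_k\sup_\theta|\Xi_k^\theta(x)|\le C$. Using bounded convergence for $|k|\le R$ and Lemma \ref{lem2.2}(b) for $|k|>R$, we obtain
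\[
v_n(\theta)\longrightarrow v(\theta)=\int_A\sum_k\Xi_k^\theta(x)\,dx .
\]
The function $v$ is continuous on $[0,1]$, and $v(1)=\int_A\sv(B_x)\omega(x)\,dx>0$. This gives the variance.

Now fix $\theta<1$ with $v(\theta^2)>0$, and let $X_n=\E[N_n^\theta(A)\mid G_n]$. Then
\begin{equation}\label{eq2.2}
\Var[X_n]=n^dv_n(\theta^2),\qquad \Var[N_n(A)-X_n]=n^d\big(v_n(1)-2v_n(\theta)+v_n(\theta^2)\big).
\end{equation}
Regard $X_n$ as a function of the Gaussian coefficients, and let $M_n=\sup_A(1+|J_xG_n|)^d$. By Lemmas \ref{lem2.1}(d) and \ref{lem2.2}(a) and the Cauchy--Schwarz inequality,
\[
|\nabla X_n|\le CM_nn^{d/2},\qquad \|\nabla^2X_n\|_{\rm op}\le CM_n,\qquad \E[M_n^4]\le n^{o(1)}.
\]
Chatterjee's second order Poincar\'e inequality \cite[Theorem 2.2]{Cha} bounds the total variation distance from $X_n$ to the normal law with the same mean and variance by
\[
2\sqrt5\,\big(\E|\nabla X_n|^4\big)^{1/4}\big(\E\|\nabla^2X_n\|_{\rm op}^4\big)^{1/4}\big/\Var[X_n]\le n^{-d/2+o(1)}.
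\]
So $X_n$ is asymptotically normal. Letting $\theta\to1$ in \eqref{eq2.2}, we conclude that $N_n(A)$ is too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
The measure is regular, by Lemma \ref{lem3.1}(a) and \eqref{eq3.2} below. Hence Theorem \ref{thm1.3} applies to $A_h$ for small $h$. By Lemmas \ref{lem2.4} and \ref{lem2.5}, the mean and the variance of $N_n(\R^d)-N_n(A_h)$ are at most $(C\sqrt h+o(1))n^d$. Taking $h$ so large that $A_h$ is empty shows that $\Var[N_n(\R^d)]=O(n^d)$. So the limits for $A_h$ remain bounded as $h\to0$, and they increase to the integrals over $\Omega$. Letting first $n\to\infty$ and then $h\to0$ proves all three statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
We have $\int K_n(x,x)\,d\mu=\dim\Pi_n\sim n^d/d!$. On $A_h$, the function $n^{-d}\mu'(x)K_n(x,x)$ is bounded, by Lemma \ref{lem3.3}, and tends a.e.\ to $\omega(x)/d!$. Lemma \ref{lem2.4} now gives $\int_\Omega\omega\,dx=1$.

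The formula of Lemma \ref{lem2.1}(a), applied to $f_B$, and the duplication formula for $\Gamma$ give
\[
\se(B)=\frac{\pi^{d/2}}{\Gamma(1+d/2)}\cdot\frac{\sqrt{\det\Lambda_B}}{|B|},\qquad \Lambda_B=\frac1{|B|}\int_B\xi\xi^T\,d\xi .
\]
Ellipsoids minimize $\sqrt{\det\Lambda_B}/|B|$ \cite{MP}. They have $\se=(d+2)^{-d/2}$, which proves the lower bound. Parallelograms have $\se=\pi/12$.

Suppose that $\Omega=-\Omega$, with polar body $\Omega^*$. Lundin's formula \cite{Lun} and Baran's inequality \cite{Bar} give, for $P\in\Pi_k$,
\[
|v\cdot\nabla P(x)|\le k\|P\|_\Omega\max_{\xi\in\Omega^*}\frac{|\xi\cdot v|}{\sqrt{1-(\xi\cdot x)^2}}.
\]
The polynomials $\cT_k(\xi\cdot y)$ show that this maximum is the support function of $B_x$. For the unit ball we get the ellipsoid $B_x=\{\zeta:|\zeta|^2-(\zeta\cdot x)^2\le1\}$. For the square, the quotient is quasiconvex in $\xi$, so the maximum is attained at a vertex of $\Omega^*$, and $B_x$ is a rhombus.

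For $d\ge2$, the variances of $N_n(\R^d)/n^d$ are summable, which gives almost sure convergence.
\end{proof}

\section{Auxiliary results}\label{sec3}

In Lemmas \ref{lem3.1}--\ref{lem3.4}, $L$ is a convex body lying between the balls of radii $c_0$ and $1/c_0$ about $0$. Constants depend on $L$ only through $d$ and $c_0$. The polynomial inequalities also hold for complex coefficients.

A \emph{partition} is a family of $d+2$ real affine functions $\ell_j$ that are nonnegative on $L$ and have sum $1$. For $z\in\C^d$ define
\[
F_L(z)=\max_{\text{partitions}}\sum_j|\ell_j(z)|,\qquad V_L(z)=\arccosh F_L(z).
\]
These functions are continuous, and $V_L=0$ on $L$.

\begin{lem}\label{lem3.1}
\emph{(a)} If $\deg P\le n$, then $|P(z)|\le\|P\|_L\,e^{nV_L(z)}$ on $\C^d$.

\emph{(b)} Let $x\in\R^d$ and $s\ge0$. Then $F_L(x)\le1+2s$ if and only if $x=(1+s)a-sb$ for some $a,b\in L$. There is an affine function $\ell$ with $\|\ell\|_L\le1$ and $\ell(x)=F_L(x)$. If $F_L(x)=1+2s>1$, then $\ell(a)=1$ and $\ell(b)=-1$.
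\end{lem}

We call such a function $\ell$ \emph{extremal at $x$}.

\begin{proof}
(a) On the cone of affine functions that are nonnegative on $L$, let $q(\ell)$ be the supremum of $\sum|\ell_j(z)|$ over all finite decompositions $\ell=\sum\ell_j$ in the cone. Then $q$ is finite, concave and homogeneous. By Carath\'eodory's theorem $d+2$ terms suffice, so $q(1)=F_L(z)=:F$. The constant $1$ is interior to the cone. Hence some linear functional majorizes $q$ and equals $F$ at $1$. It has the form $\ell\mapsto F\ell(p)$ with $p\in\R^d$. Thus $|\ell(z)|\le F\ell(p)$ on the cone. This inequality persists if $F$ is increased, so we may assume $F>1$. It shows that
\[
y(\zeta)=\frac{2Fp\zeta-\bar z\zeta^2-z}{2F\zeta-\zeta^2-1}
\]
lies in $L$ when $|\zeta|=1$. Also $y(0)=z$, and the only zero of the denominator in the unit disk is $\zeta_0=e^{-\arccosh F}$. Apply the maximum principle to $P(y(\zeta))\big(\frac{\zeta-\zeta_0}{1-\zeta_0\zeta}\big)^n$.

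(b) The functions $\sum\pm\ell_j$ are bounded by $1$ on $L$. Conversely, $(1\pm\ell)/2$ is a partition when $\|\ell\|_L\le1$. So $F_L(x)=\max\{\ell(x):\|\ell\|_L\le1\}$. This proves everything except the existence of $a,b$ when $F_L(x)>1$. If $F_L(x)=1+2s$, take $a=y(-1)$ and $b=y(1)$. Finally, the sets $(1+s)L-sL$ increase with $s$.
\end{proof}

To estimate $F_L$ we shall use that, for $X\ge0$ and $\zeta\in\C$,
\begin{equation}\label{eq3.1}
|\zeta|\le t\sqrt{\gamma(X+\gamma)}\quad\Longrightarrow\quad|X+\zeta|\le X+\operatorname{Re}\zeta+3(t+t^2)\gamma .
\end{equation}
Indeed, $|X+\zeta|-X-\operatorname{Re}\zeta\le\min\{2|\zeta|,|\zeta|^2/(2X)\}$, and one separates the cases $X<\gamma$ and $X\ge\gamma$.

For a unit vector $\xi$, let $\ell_\xi(x)=\max_{y\in L}\xi\cdot(y-x)$. Dubiner's metric on $L$ is
\[
\Delta(x,y)=\Delta_L(x,y)=\max_\xi\Big|\sqrt{\ell_\xi(x)}-\sqrt{\ell_\xi(y)}\Big|.
\]
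It satisfies $c|x-y|\le\Delta(x,y)\le\sqrt{|x-y|}$. We denote its closed balls by $\cD(x,t)\subset L$. For $x\in L$ and real $m\ge1$, define the symmetric convex body
\[
Z_m(x)=\Big\{w\in\R^d:\ |\xi\cdot w|\le m^{-1}\sqrt{\ell_\xi(x)}+m^{-2}\ \text{ for all }\xi\Big\}.
\]

\begin{lem}\label{lem3.2}
Let $x,y\in L$, $t>0$ and $m,R\ge1$.

\emph{(a)} If $\Delta(x,y)\le t/m$, then $y-x\in t(t+2)Z_m(x)$ and $Z_m(y)\subset(1+t)Z_m(x)$. If $\ell$ is affine and $0\le\ell\le1$ on $L$, then $|\ell'(w)|\le C(m^{-1}\sqrt{\ell(x)}+m^{-2})$ for $w\in Z_m(x)$.

\emph{(b)} $|\cD(x,t/m)|\ge c_t|Z_m(x)|$. A $t/m$-separated subset of $\cD(x,R/m)$ has at most $C_tR^{3d}$ points.

\emph{(c)} $V_L\le C_R/m$ on $x+RZ_m(x)^\C$.

\emph{(d)} There is a real polynomial $\varphi_x$ of degree $\le m$ with $\varphi_x(x)=1$, $\nabla\varphi_x(x)=0$, and
\[
|\varphi_x(y)|\le C(1+m\Delta(x,y))^{-10d},\qquad \int_L(1+m\Delta(x,y))^4\varphi_x(y)^2\,dy\le C|Z_m(x)|.
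\]
\end{lem}

\begin{proof}
(a) The inclusions follow from the definitions. For the last claim, write $\ell=\beta\ell_\xi+\min_L\ell$ with $0\le\beta\le C$.

(b) Let $0<\tau\le\frac12$ and $x'=(1-\tau m^{-2})x$. Then $\ell_\xi(x')\ge c\tau(\ell_\xi(x)+m^{-2})$ for all $\xi$, and so
\[
x'+c\tau Z_m(x)\subset L\cap(x+C\tau Z_m(x)).
\]
Points of the last set lie within $\Delta$-distance $C\sqrt\tau/m$ of $x$. Taking $\tau$ small proves the first claim. For the second, the balls of radius $t/(3m)$ about the points are disjoint. By (a), they have volume at least $c_tR^{-d}|Z_m(x)|$ and lie in $x+C_tR^2Z_m(x)$.

(c) For any partition, apply (a) and \eqref{eq3.1} with $X=\ell_j(x)$, $\zeta=\ell_j'(w)$ and $\gamma=m^{-2}$. Since $\sum\ell_j'=0$, this gives $F_L(x+w)\le1+C_Rm^{-2}$.

(d) Dai and Prymak \cite[Theorem 2.2]{DP} construct, for every $k$, a polynomial $P\in\Pi_k$ with $P(x)=1$ and $0\le P(y)\le C\exp(-c\sqrt{k\Delta(x,y)})$ on $L$. Their affine normalization of $L$ changes $\Delta$ by bounded factors only. Take $k=\lfloor m/2\rfloor$ and $\varphi_x=2P-P^2$. The integral bound follows from $|\cD(x,R/m)|\le CR^{2d}|Z_m(x)|$.
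\end{proof}

The next lemma is a Plancherel--P\'olya inequality. We prove it with Peetre's maximal function.

\begin{lem}\label{lem3.3}
If $\{x_j\}\subset L$ is $t/n$-separated and $\deg P\le n$, then
\[
\sum_j|Z_n(x_j)|\sup_{x_j+RZ_n(x_j)^\C}|P|^2\le C_{t,R}\int_L|P|^2dx .
\]
\end{lem}

\begin{proof}
Let $P^*(x)=\max_{y\in L}|P(y)|(1+n\Delta(x,y))^{-4d}$, and take $\varphi_x$ with $m=n$. Let $w\in RZ_n(x)^\C$. By Lemmas \ref{lem3.1}(a) and \ref{lem3.2}(c), we have $|P\varphi_x|\le CP^*(x)$ and $|\varphi_x|\le C$ on the disk $x+\zeta w$, $|\zeta|\le2$. As $\varphi_x(x)=1$, the nonnegative function $\log(C/|\varphi_x|)$ has mean at most $\log C$ on $|\zeta|=2$. Majorizing $\log|P|$ by its Poisson integral, we get
\[
|P(x+w)|\le C_RP^*(x).
\]

Let $y$ attain the maximum defining $P^*(x)$. The triangle inequality gives $P^*(y)=|P(y)|$. By the bound just proved and Cauchy's estimates, $|P|\ge|P(y)|/2$ on $\cD(y,c/n)$. Lemma \ref{lem3.2}(a),(b) then yields
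\[
|Z_n(x)|P^*(x)^2\le C\int_L|P(y')|^2(1+n\Delta(x,y'))^{-7d}\,dy'.
\]
Sum over $x=x_j$, using Lemma \ref{lem3.2}(b).
\end{proof}

Since $Z_n(x)$ contains the ball of radius $n^{-2}$, these lemmas include the inequalities of Nikolskii and Markov:
\begin{equation}\label{eq3.2}
\|P\|_L\le Cn^d\|P\|_{L^2(L)},\qquad\|\nabla P\|_L\le Cn^2\|P\|_L\qquad(\deg P\le n).
\end{equation}
We also need two packing bounds with the correct exponents.

\begin{lem}\label{lem3.4}
Let $0<t\le1$ and $1\le m\le M$.

\emph{(a)} A $t/m$-separated set of points of $L$ within Euclidean distance $m^{-2}$ of $\partial L$ has at most $C_tm^{d-1}$ elements.

\emph{(b)} A $t/M$-separated subset of $\cD(x,1/m)$ has at most $C_t(M/m)^d$ elements.
\end{lem}

\begin{proof}
(a) We may assume that $m$ is large. Let $\mathcal K$ be the reproducing kernel of the polynomials of degree $\le m$ in $L^2(L)$. By Lemma \ref{lem3.2}(d), $\mathcal K(y,y)\ge c/|Z_m(y)|$. So its integral over each of the disjoint balls $\cD(x_j,t/(3m))$ about the given points is at least $c_t$. These balls lie in $L\setminus\tau L$, where $\tau=1-Cm^{-2}$.

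Let $\lambda_i$ be the eigenvalues of the form $\int_{\tau L}P^2$ relative to $\int_LP^2$. Computing Gram determinants in the monomial basis gives $\prod\lambda_i=\prod_{|\alpha|\le m}\tau^{d+2|\alpha|}$. Hence
\[
\int_{L\setminus\tau L}\mathcal K(y,y)\,dy=\sum_i(1-\lambda_i)\le-\sum_i\log\lambda_i\le Cm^{d-1}.
\]

(b) Take the polynomials of Lemma \ref{lem3.2}(d) with degree $\le M$. By Lemma \ref{lem3.2}(b), at the cost of a constant factor we may assume that the points $x_i$ are $R/M$-separated, with $R$ so large that $\sum_{j\ne i}|\varphi_{x_i}(x_j)|\le\frac14$. The points lie in $x+3Z_m(x)$, and $|\varphi_{x_i}|\le Ce^{CM/m}$ on $x+6Z_m(x)^\C$. So the Taylor polynomial $Q_i$ of $\varphi_{x_i}$ at $x$, of degree $k$, approximates it at these points within $Ce^{CM/m}2^{-k}$.

For a suitable $k=O(M/m)$, this error is less than $1/(4\dim\Pi_k+4)$. If there were $\dim\Pi_k+1$ points, the corresponding matrix $(Q_i(x_j))$ would be strictly diagonally dominant. This is impossible, because its rank is at most $\dim\Pi_k$.
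\end{proof}

\begin{lem}\label{lem3.5}
Let $f:\D_4\to\C^d$ be holomorphic, with $|f|\le X$ and $X\ge2$. Then $f$ has at most $(C\log X)^d$ zeros in $[-1,1]^d$ at which $|\det\nabla f|\ge1/X$.
\end{lem}

\begin{proof}
At such a zero $u_0$ we have $\|(\nabla f)^{-1}\|\le CX^d$, and the second derivatives of $f$ are $O(X)$ on $\D_2$. Hence $|f(u)|\ge cX^{-d}|u-u_0|$ for $|u-u_0|\le3\eta$, where $\eta=cX^{-d-1}$. The complex balls of radius $\eta$ about these zeros are therefore disjoint, and $|f|\ge cX^{-2d-1}$ on their boundaries. The Taylor polynomial of $f$ of degree $k$ approximates it on $\D_2$ within $CX2^{-k}$. For some $k=O(\log X)$, Rouch\'e's theorem gives this polynomial an isolated zero in each ball. By B\'ezout's theorem there are at most $k^d$ balls.
\end{proof}

Finally, for a general support $\Omega$ we use an explicit cutoff. Fix $x\in\Omega$ and $0<\eps<1$. Let $k$ be the largest odd integer not exceeding $\eps n/(2d^2+2)$, let $t=(y-x)/(1+\operatorname{diam}\Omega)$, and put
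\[
\chi_n(y)=(1-|t|^2)^k\prod_{i=1}^d\Big(\frac{\cT_k(t_i)}{kt_i}\Big)^{2d}.
\]
Then $\deg\chi_n\le\eps n$, $\chi_n(x)=1$ and $\nabla\chi_n(x)=0$. For $\dist(y,\Omega)\le1$,
\begin{equation}\label{eq3.3}
|\chi_n(y)|\le C_\eps(1+n|y-x|)^{-2d}e^{-c_\eps n|y-x|^2}.
\end{equation}
Moreover $\chi_n(x+u/n)\to\chi(\eps u)$ locally uniformly, where $\chi(u)=\prod_i\big(\frac{\sin cu_i}{cu_i}\big)^{2d}$.

\section{The tail and boundary terms -- Lemmas \ref{lem2.2} and \ref{lem2.4}}\label{sec4}

Both lemmas rest on one estimate. Let $E_j$ be disjoint Borel sets, and let $T_j$ be invertible affine maps with $E_j\subset T_j[-1,1]^d$. Put
\[
P_j=|\det T_j|^{1/2}P\circ T_j,\qquad K_{ij}(u,v)=|\det T_i\det T_j|^{1/2}K_n(T_iu,T_jv),
\]
and let $r_{ij}(R)$ be the supremum of $|K_{ij}|$ on $\D_R\times\D_R$.

\begin{lem}\label{lem4.1}
Suppose that for all $P\in\Pi_n$,
\begin{gather}
\sum_j\sup_{\D_8}|P_j|^2\le C\|P\|^2,\label{eq4.1}\\
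|J_xP|\le C\big(|P_j(u)|+|\nabla P_j(u)|\big)\quad\text{whenever }x=T_ju\in E_j.\label{eq4.2}
\end{gather}
Then every moment of $N_n(E_j)$ and of $\sup_{E_j}|J_xG_n|$ is bounded uniformly in $j$ and $n$. Furthermore,
\[
\big|\Cov[N_n(E_i),N_n^\theta(E_j)]\big|\le Cr_{ij}(2)^2,\qquad\sum_jr_{ij}(4)^2\le C,\qquad\sum_j\int_{E_j}|J_xP|^2\rho_1\,dx\le C\|P\|^2.
\]
\end{lem}

\begin{proof}
By \eqref{eq4.1}, the functional $P\mapsto P_i(u)$ has bounded norm for $u\in\D_8$. That is, the polynomial $|\det T_i|^{1/2}K_n(T_iu,\cdot)$ has bounded norm. Applying \eqref{eq4.1} to it gives $\sum_j\sup_{v\in\D_8}|K_{ij}(u,v)|^2\le C$. The mean value inequality in $u$ then gives $\sum_jr_{ij}(4)^2\le C$.

The same norm bound shows that $f=|\det T_j|^{1/2}G_n\circ T_j$ has bounded variance on $\D_8$. So $\sup_{\D_4}|f|$ has bounded moments, and by \eqref{eq4.2} so has $\sup_{E_j}|J_xG_n|$. Taking $P=1$ in \eqref{eq4.2} gives $|\det T_j|K_n(x,x)\ge c$ on $E_j$. Hence, by Lemma \ref{lem2.1}(b), the probability that $f$ has a zero in $T_j^{-1}E_j$ with $|\det\nabla f|<1/X$ is at most $C/X$. Lemma \ref{lem3.5} yields
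\[
\mathbb P\big(N_n(E_j)>(C\log X)^d\big)\le C/X,
\]
which bounds the moments of $N_n(E_j)$. In particular $\int_{E_j}\rho_1\,dx\le C$, and the last inequality of the lemma follows from \eqref{eq4.1} and \eqref{eq4.2}.

By \eqref{eq4.2}, $J_xP$ is obtained from the jet of $P_j$ at $u$ by a matrix of bounded norm. So $r(x,y)\le Cr_{ij}(2)$ on $E_i\times E_j$. If $r_{ij}(2)$ is small, the covariance bound follows from Lemma \ref{lem2.1}(c). Otherwise it follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.2}]
(a) Take the nonempty sets $E_j=A\cap I_j$, with $T_ju=(j+u)/n$. Cover $\overline A$ by finitely many open balls whose closed doubles lie in $U$. If $L$ is such a double and $x$ is in the smaller ball, then $Z_n(x)$ contains a ball of radius $c/n$. Thus Lemma \ref{lem3.3} gives \eqref{eq4.1}.

For \eqref{eq4.2}, multiply the first order Taylor polynomial of $P$ at $x$ by $\chi_n$, with $\eps=\frac12$. This does not change the jet. By \eqref{eq3.3}, $\int(1+n|y-x|)^2\chi_n(y)^2\,d\mu(y)\le Cn^{-d}$, so \eqref{eq2.1} gives \eqref{eq4.2}. Now apply Lemma \ref{lem4.1}.

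(b) By a normal families argument and the identity theorem, for each $\eta>0$ there is $C_\eta$ such that
\[
r_{ij}(2)^2\le\eta\,r_{ij}(4)^2+C_\eta\int_{[0,1]^{2d}}K_{ij}^2\,du\,dv .
\]
Let $A'\subset U$ be a compact neighborhood of $\overline A$, and let $R'=R-\sqrt d$. Then
\[
n^{-d}\sum_{|i-j|>R}|\Xi_{ij}^\theta|\le C\eta+C_\eta'\int_{A'}\Big(n^{-d}\int_{|y-x|>R'/n}K_n(x,y)^2\,d\mu(y)\Big)dx .
\]
Since $\int K_n(x,y)^2d\mu(y)=K_n(x,x)$, the expression in parentheses is bounded. By this identity, Plancherel's theorem and Lemma \ref{lem2.3}(a), whose proof uses only Section \ref{sec3}, it converges for a.e.\ $x$ to
\[
\frac{|B_x|^2}{(2\pi)^{2d}\mu'(x)}\int_{|u|>R'}S_{B_x}(u)^2\,du .
\]
Let $n\to\infty$, then $R\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.4}]
Let $L=\Omega_{n^{-2}}$, which lies within distance $Cn^{-2}$ of $\Omega$. Apply Lemma \ref{lem3.3} to $\Omega$ and a maximal $1/n$-separated set. For large $R$ the sets in that lemma cover $L$, so
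\begin{equation}\label{eq4.3}
c\|P\|^2\le\int_LP^2dx\le C\|P\|^2,\qquad P\in\Pi_n .
\end{equation}
From now on we use the metric of $L$. Take a maximal $1/n$-separated set $\{x_j\}\subset L$, and partition $E$ into Borel sets $E_j\subset\cD(x_j,1/n)$. By John's theorem there are affine maps with $T_j0=x_j$ and
\[
x_j+3Z_n(x_j)\subset T_j[-1,1]^d\subset x_j+CZ_n(x_j).
\]
Lemma \ref{lem3.3} and \eqref{eq4.3} give \eqref{eq4.1}. By Lemma \ref{lem3.2}(a), the first order Taylor polynomial of $P$ at $x=T_ju\in E_j$ is bounded at $y\in L$ by
\[
C|\det T_j|^{-1/2}\big(|P_j(u)|+|\nabla P_j(u)|\big)(1+n\Delta(x,y))^2 .
\]
Multiplying it by $\varphi_x$, with $m=n-1$, we obtain \eqref{eq4.2} from Lemma \ref{lem3.2}(d) and \eqref{eq2.1}.

By Lemma \ref{lem4.1}, each of the three quantities to be estimated is at most $C$ times the number of nonempty $E_j$. The corresponding points $x_j$ lie within distance $C_1h$ of $\partial L$. If $m=(C_1h)^{-1/2}\ge1$, Lemma \ref{lem3.4} bounds their number by $Cm^{d-1}(n/m)^d\le C\sqrt h\,n^d$. Otherwise we use the bound $Cn^d$ for the total number of points, which follows from Lemma \ref{lem3.4}(b).
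\end{proof}

\section{The central term -- Lemma \ref{lem2.3}}\label{sec5}

Write $B=B_x$. Let $\mathcal H$ be the Paley--Wiener space of functions in $L^2(\R^d)$ with spectrum in $B$, normed by $\|f\|_{\mathcal H}^2=\mu'(x)\int|f|^2$. Its reproducing kernel is
\[
k_v(u)=\frac{|B|}{(2\pi)^d\mu'(x)}S_B(u-v).
\]

\begin{proof}[Proof of Lemma \ref{lem2.3}(a)]
\textbf{Step 1: limits lie in $\mathcal H$.} Let $P_n\in\Pi_n$ have bounded norms. Apply Lemma \ref{lem3.3} to a ball in $U$ centered at $x$. It shows that $n^{-d/2}P_n$ is bounded on a fixed neighborhood of $x$, and that the functions $n^{-d/2}P_n(x+u/n)$ form a normal family on $\C^d$. Let $f$ be a limit along a subsequence. As $x$ is a Lebesgue point,
\begin{equation}\label{eq5.1}
\mu'(x)\int f^2\le\liminf\|P_n\|^2 .
\end{equation}

Put $g_0(u)=f(u)\chi(\eps u)$, and let $g=\sum c_kg_0(\cdot+u_k)$ be a finite real combination of real translates. The polynomials
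\[
Q_n(y)=n^{-d/2}\sum_kc_k(P_n\chi_n)(y+u_k/n)
\]
have degree $\le(1+\eps)n$, and $Q_n(x+u/n)\to g(u)$. We have $\limsup\|Q_n\|_\Omega\le\|g\|_\infty$. Near $x$ this follows from the polynomial decay in \eqref{eq3.3}. Away from $x$ it follows from the exponential decay and the regularity of $\mu$.

Let $e$ be a unit vector and $\beta=(1+\eps)\max_{\xi\in B}\xi\cdot e$. The definition \eqref{eq1.2}, applied to $Q_n$, gives $|\partial_eg(0)|\le\beta\|g\|_\infty$. The class of such $g$ is invariant under translation, so $\|\partial_eg\|_\infty\le\beta\|g\|_\infty$. The class also contains the difference quotients of its members. Iterating, we get $\|\partial_e^kg_0\|_\infty\le\beta^k\|g_0\|_\infty$ for all $k$. By the Paley--Wiener theorem on lines parallel to $e$, the spectrum of $g_0$ lies in $|\xi\cdot e|\le\beta$. Letting $\eps\to0$ and varying $e$ shows that $f\in\mathcal H$.

\textbf{Step 2: a dense subspace of $\mathcal H$ is attained.} Let $P\in\Pi_k$ satisfy $\|P\|_\Omega\le1$ and $\nabla P(x)\ne0$. Then $P(x)=\cos\phi$ with $0<\phi<\pi$. For $t\ge0$ and $j=\lfloor nt\sin\phi/k\rfloor$, the complex polynomial
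\[
\frac{e^{ij\phi}}{i\sin\phi}\big(e^{i\phi}\cT_j(P)-\cT_{j+1}(P)\big)
\]
has degree $\le tn+k$ and is bounded by $2/\sin\phi$ on $\Omega$. Its value at $x+u/n$ tends to $\exp(it\,u\cdot\nabla P(x)/k)$, locally uniformly for real $u$.

Every interior point $\xi$ of $B$ is a finite sum of such vectors $t\nabla P(x)/k$ with $\sum t<1$. Multiply the corresponding polynomials together, and then by $n^{d/2}\chi_n$ with $\eps$ small. The product has degree $\le n$. Let $g$ be a finite combination of the functions $\chi(\eps u)e^{i\xi\cdot u}$ so obtained. By \eqref{eq3.3}, we have complex polynomials $P_n$ of degree $\le n$ with
\[
n^{-d/2}P_n(x+u/n)\to g(u),\qquad\|P_n\|\to\|g\|_{\mathcal H}.
\]
These $g$ are dense in $\mathcal H$, since the Fourier transforms of $\chi(\eps u)$ form a compactly supported approximate identity. Therefore, for real $v$,
\begin{equation}\label{eq5.2}
\liminf n^{-d}K_n\Big(x+\frac vn,x+\frac vn\Big)\ge\sup_g\frac{|g(v)|^2}{\|g\|_{\mathcal H}^2}=k_v(v).
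\end{equation}

\textbf{Step 3: identification.} Apply Step 1 to $P_n=n^{-d/2}K_n(\cdot,x+v/n)$, with $v$ real. Any limit $f$ satisfies $\|f\|_{\mathcal H}^2\le f(v)$ by \eqref{eq5.1}, and $f(v)\ge k_v(v)$ by \eqref{eq5.2}. Hence
\[
\|f-k_v\|_{\mathcal H}^2=\|f\|_{\mathcal H}^2-2f(v)+k_v(v)\le0 .
\]
Vitali's theorem extends the convergence to complex $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.3}(b)]
By (a), the fields $n^{-d/2}G_n((j+u)/n)$ converge in law, as entire functions, to a constant multiple of $f_B$. Almost surely the real zeros of $f_B$ are nondegenerate and avoid the boundaries of the unit lattice cubes \cite[Chapter 6]{AW}. So the zero counts in these cubes are almost surely unchanged by small perturbations. Their fourth moments are bounded, by Lemma \ref{lem2.2}(a). Hence the means and covariances converge to those for $f_B$ and $\theta f_B+\sqrt{1-\theta^2}\,\widetilde f_B$. For the same reasons the limits are continuous in $\theta$.

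The integral in \eqref{eq1.3} converges absolutely. Locally this holds because the counts have finite second moments. At infinity it follows from Lemma \ref{lem2.1}(c), whose proof applies to $f_B$, since $S_B$ and its derivatives lie in $L^2$ and tend to $0$. Let $N$ be the number of zeros of $f_B$ in $[0,R]^d$. Then
\[
\sum_k\Xi_k^1(x)=\sv(B)\omega(x)=\lim_{R\to\infty}R^{-d}\Var[N].
\]

We prove positivity by testing against the second Wiener chaos. After a linear change of variables, assume that $|B|^{-1}\int_B\xi\xi^Td\xi=I$. Let $f$ be the first component of $f_B$, and put
\[
q(u)=|\nabla f(u)|^2-df(u)^2,\qquad Y=\int_{[0,R]^d}q(u)\,du .
\]
Let $X$ be a value of $f$ or of one of its derivatives. Write $X=\alpha f(u)+\beta\cdot\nabla f(u)+X'$, with $X'$ independent of the jet at $u$. In the Kac--Rice formula one conditions on $f_B(u)=0$ and weights by $|\det\nabla f_B(u)|$. Under this law $\nabla f(u)$ has covariance $(1+1/d)I$, because the weight is rotation invariant and homogeneous of degree one in $\nabla f(u)$. So the mean of $X^2$ changes by
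\[
\frac{|\beta|^2}d-\alpha^2=\frac1{2d}\Cov[q(u),X^2].
\]
By linearity, $\Cov[N,Y]=\rho_1^B\Var[Y]/(2d)$. Therefore $\Var[N]\ge(\rho_1^B/2d)^2\Var[Y]$. By Plancherel's theorem,
\[
\lim_{R\to\infty}R^{-d}\Var[Y]=\frac{2(2\pi)^d}{|B|^2}\int_B(|\xi|^2-d)^2\,d\xi>0.\qedhere
\]
\end{proof}

\section{The exterior term -- Lemma \ref{lem2.5}}\label{sec6}

Assume that $0$ is interior to $\Omega$, and write $F=F_\Omega$ and $V=V_\Omega$. By Lemma \ref{lem3.1}(b), $\Omega_s=\{x\in\R^d:F(x)\le1+2s\}$. For real $x$,
\begin{equation}\label{eq6.1}
ce^{2nV(x)}\le K_n(x,x)\le Cn^{2d}e^{2nV(x)}.
\end{equation}
The upper bound follows from Lemma \ref{lem3.1}(a) and \eqref{eq3.2}. For the lower bound, test with $\cT_n(\ell)$, where $\ell$ is extremal at $x$.

For $s\ge n^{-2}$ put
\[
\lambda=1+2s,\qquad\delta=\min\{1,\sqrt s\},\qquad M=\sqrt{n/\delta},\qquad\eps=\lambda/M^2=\lambda\delta/n .
\]
Note that $\sqrt n\le M\le n$, $1/\delta\le M$ and $n^{-2}\le\eps\le3s$. The bodies $\Omega_s/\lambda$ satisfy the assumptions of Section \ref{sec3} uniformly in $s$. On $\Omega_s$ we use the metric $\Delta_s(x,y)=\Delta_{\Omega_s/\lambda}(x/\lambda,y/\lambda)$.

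Let $\eta\in(0,1)$ be a small constant. For $x\in\partial\Omega_s$, define the \emph{tube}
\[
Y(x)=\big\{x'+\tau s(a'-b'):\ a',b'\in\Omega,\ \ x'=(1+s)a'-sb'\in\partial\Omega_s,\ \ \Delta_s(x,x')\le\eta/M,\ \ 0\le\tau\le\eta\big\}.
\]
We first show that $nV$ is almost pluriharmonic on a complex neighborhood of each tube. This will force the tube to contain few zeros.

\begin{lem}\label{lem6.1}
The constant $\eta$ can be chosen independently of $n,s,x$ so that the following holds. There are an affine map $T$ with $|\det T|\ge n^{-C}$ and $Y(x)\subset T[-1,1]^d$, and a holomorphic function $H$ on $T\D_4$, such that
\[
0\le V-\operatorname{Re}H\le C/n\quad\text{on }T\D_4 .
\]
\end{lem}

\begin{proof}
Write $x=(1+s)a-sb$ with $a,b\in\Omega$, and let $v=a-b$. Given a partition $(\ell_j)$ for $\Omega$, put
\[
X_j=\ell_j(x),\qquad g=\lambda-\sum_j|X_j|\ge0,\qquad\gamma=g+\eps .
\]
Let $\sigma_j=1$ if $X_j\ge0$, and $\sigma_j=-1$ otherwise. With $\nu_j=\min\{(1+s)\ell_j(a),s\ell_j(b)\}$ we have
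\begin{equation}\label{eq6.2}
(1+s)\ell_j(a)=X_j^++\nu_j,\qquad s\ell_j(b)=X_j^-+\nu_j,\qquad\sum_j\nu_j=g/2 .
\end{equation}
Let $W$ be the set of $w\in\R^d$ such that, for every partition,
\[
|\ell_j'(w)|\le\sqrt{\gamma(|X_j|+\gamma)}\ \text{ for all }j,\qquad\Big|\sum_j\sigma_j\ell_j'(w)\Big|\le\gamma .
\]
It is a symmetric convex body containing the ball of radius $c\eps$. Since $\sum\ell_j'=0$,
\begin{equation}\label{eq6.3}
\sum_{\sigma_j=1}\ell_j'=-\sum_{\sigma_j=-1}\ell_j'=\frac12\sum_j\sigma_j\ell_j' .
\end{equation}
Put $Z=\{\tau sv+w:\ |\tau|\le1,\ w\in W\}$.

\textbf{Step 1: $Y(x)\subset x+C\eta Z$.} Let $x',a',b'$ be as in the definition of $Y(x)$. For any choice of signs, the function $\Phi=\lambda-\sum\pm\ell_j$ lies between $0$ and $2\lambda$ on $\Omega_s$. By Lemma \ref{lem3.2}(a),
\[
|\Phi(x')-\Phi(x)|\le C\eta\sqrt{\eps(\Phi(x)+\eps)}.
\]
For the signs $\sigma_j$ we have $\Phi(x)=g$. If the $j$th sign is reversed, then $\Phi(x)=g+2|X_j|$. These two cases show that $x'-x\in C\eta W$. We take $\eta$ so small that $x'-x\in W$.

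The direction $v'=a'-b'$ need not be close to $v$, so we control it separately. Let $X_j',\nu_j',g'$ be the quantities attached to $x',a',b'$. Then $g'\le\lambda-\sum\sigma_jX_j'\le2\gamma$, so $\nu_j,\nu_j'\le\gamma$. By \eqref{eq6.2},
\[
\ell_j'(s(b'-b))=(X_j')^--X_j^-+\nu_j'-\nu_j .
\]
Its modulus is at most $|X_j'-X_j|+\gamma\le2\sqrt{\gamma(|X_j|+\gamma)}$. If $\sigma_j=1$, then $X_j^-=0$ and $X_j'\ge X_j-\sqrt{\gamma(X_j+\gamma)}\ge-\gamma$, so the modulus is at most $2\gamma$. By \eqref{eq6.3}, $s(b'-b)\in CW$. Hence
\[
s(v'-v)=\frac{s(x'-x)-s(b'-b)}{1+s}\in CW .
\]
For $0\le\tau\le\eta$ we conclude that $x'+\tau sv'-x=(x'-x)+\tau sv+\tau s(v'-v)\in C\eta Z$.

\textbf{Step 2: an upper bound for $F$.} Let $t$ be a small constant and $z\in x+tZ^\C$. Thus $z=x+\tau sv+w$, with $\tau\in\C$, $|\tau|\le2t$ and $w\in tW^\C$. Put $\alpha=1+\tau s/(1+s)$ and $\beta=1+\tau$. Let $\alpha_j=\alpha$ if $\sigma_j=1$, and $\alpha_j=\beta$ otherwise. By \eqref{eq6.2},
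\[
\ell_j(z)=\alpha_jX_j+(\alpha-\beta)\nu_j+\ell_j'(w).
\]
So \eqref{eq3.1} gives
\[
|\ell_j(z)|\le|\alpha_j||X_j|+\operatorname{Re}\Big(\frac{|\alpha_j|}{\alpha_j}\sigma_j\ell_j'(w)\Big)+Ct\gamma .
\]
By \eqref{eq6.3}, the middle terms sum to $O(t\gamma)$. Also $\sum X_j^+=1+s-g/2$ and $\sum X_j^-=s-g/2$. Therefore
\[
\sum_j|\ell_j(z)|\le|\alpha|(1+s)+|\beta|s-g/2+Ct(g+\eps).
\]
For small $t$, the terms containing $g$ have a nonpositive sum. As the partition was arbitrary,
\begin{equation}\label{eq6.4}
F(z)\le|1+s\beta|+|s\beta|+\eps .
\end{equation}

\textbf{Step 3: the function $H$.} Let $\ell$ be extremal at $x$. The partition $(1\pm\ell)/2$ has $g=0$, so $|\ell'|\le\eps$ on $W$. Since $\ell(a)=1$ and $\ell(b)=-1$,
\[
|\ell(z)-(1+2s\beta)|\le2t\eps .
\]
As $\eps\le3s$, we have $\operatorname{Re}\ell(z)\ge1+s$ for small $t$. Thus $H=\arccosh\ell$ is holomorphic on $x+tZ^\C$, and
\[
\cosh\operatorname{Re}H(z)=\tfrac12|1+\ell(z)|+\tfrac12|1-\ell(z)|\le F(z)\le\cosh\operatorname{Re}H(z)+C\eps
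\]
by \eqref{eq6.4}. Since $\sinh\operatorname{Re}H\ge\sqrt{s^2+2s}\ge c\lambda\delta$, it follows that
\[
0\le V-\operatorname{Re}H\le\frac{C\eps}{\lambda\delta}=\frac Cn .
\]
By John's theorem, choose $T$ with $T\D_4\subset x+tZ^\C$ and $T[-1,1]^d\supset x+ctZ$. By Step 1, this image of the cube contains $Y(x)$ if $\eta$ is small. Finally, $|\det T|\ge c\eps^d\ge cn^{-2d}$.
\end{proof}

\begin{lem}\label{lem6.2}
There is a constant $C_0$ such that, with probability at least $1-Cn^{-3d}$, all real zeros of $G_n$ lie in $\Omega_{n^{C_0}}$, and every tube with $n^{-2}\le s\le n^{C_0}$ contains at most $(C\log n)^d$ of them.
\end{lem}

\begin{proof}
For every vector $e$ and every $t\in\R$,
\[
\sqrt{e^T\Lambda(x)e}\le K_n(x,x)^{-1/2}\sup_{P\in\Pi_n,\ \|P\|\le1}|e\cdot\nabla P(x)-tP(x)| .
\]
Indeed, the left side is the minimum of the right side over $t$. The polynomials $\partial_iP$ and $x\cdot\nabla P-nP$ have degree $\le n-1$, and $e^{V(x)}\ge c|x|$. By \eqref{eq3.2} and \eqref{eq6.1}, the left side is therefore at most $n^C/|x|$ for unit vectors $e$, and at most $n^C/|x|^2$ for $e=x/|x|$. Hadamard's inequality gives $\rho_1(x)\le n^C|x|^{-d-1}$. This proves the first claim.

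By Chebyshev's inequality, \eqref{eq3.2} and Lemma \ref{lem2.1}(b), with the required probability we also have $\|G_n\|_\Omega\le n^C$, and $|\det\nabla G_n(y)|\ge n^{-C}K_n(y,y)^{d/2}$ at every zero $y\in\Omega_{n^{C_0}}$. Given a tube, let $f=(e^{-nH}G_n)\circ T$. By Lemmas \ref{lem3.1}(a) and \ref{lem6.1}, $|f|\le n^C$ on $\D_4$. By \eqref{eq6.1}, $|\det\nabla f|\ge n^{-C}$ at its real zeros. Apply Lemma \ref{lem3.5}.
\end{proof}

To decorrelate distant tubes we shall multiply by cutoff polynomials. This raises the degree above $n$, and the next lemma brings it back.

\begin{lem}\label{lem6.3}
Let $m$ be an integer with $1\le m\le\delta^{-1}(\log n)^{-4}$, and let $y\in\Omega_{2s}\setminus\Omega$. For every $Q\in\Pi_{n+m}$ there is $\widetilde Q\in\Pi_n$ with the same jet at $y$ and $\|\widetilde Q\|\le C(\log n)\|Q\|$.
\end{lem}

\begin{proof}
The hypothesis forces $\delta=\sqrt s<1$. Write $F(y)=1+2s'$ and $y=(1+s')a-s'b$, with $a,b\in\Omega$ and $s'\le2s$. Move the origin to $a$, and put $Q_t(x)=Q(tx)$. By convexity, $\|Q_t\|\le C\|Q\|$ for $\frac12\le t\le1$.

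\textbf{Step 1: a contraction nearly lowers the degree.} Let $\tau=C_1m(\log n)/n$, with $C_1$ large, and let $\frac12\le t\le1-\tau$. With the Euler operator $\mathcal E=x\cdot\nabla$, define
\[
R_t=t^{n+1}\sum_{i=0}^{m-1}(t-1)^i\binom{\mathcal E-n-1}{i}Q .
\]
By the binomial theorem, the homogeneous parts of $R_t$ and $Q_t$ of degrees $n+1,\dots,n+m$ agree. So $Q_t-R_t\in\Pi_n$. By Markov's inequality,
\[
\|R_t\|_\Omega\le e^{-n\tau}(Cn^2)^m\|Q\|_\Omega\le n^{3-C_1}\|Q\|_\Omega .
\]

\textbf{Step 2: extrapolation to $t=1$.} Let $q=\lceil C_1\log n\rceil$, and let $t_0,\dots,t_q$ be the Chebyshev nodes of the interval $[1-(q^2+1)\tau,1-\tau]$. Choose $c_i$ so that $p(1)=\sum c_ip(t_i)$ for all $p$ of degree $\le q$. The Lebesgue constant of the nodes is $O(\log q)$, and $\cT_q(1+2q^{-2})\le C$. Hence $\sum|c_i|\le C\log n$. Moreover,
\[
1-t_i\le\frac{Cm(\log n)^3}{n}\le\frac1{2n\delta}\le\frac12 .
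\]

For complex $t$ we have $F(ty)\le|1+ts'|+|ts'|\le1+2s'|t|$. It follows that $V(ty)\le V(y)+C/n$ on the disk $|t-1|\le1/(n\delta)$. Also $mV(y)\le Cm\delta\le C$. So on this disk the jet of $Q_t$ at $y$, which is holomorphic in $t$, is bounded by $Cn^2e^{nV(y)}\|Q\|_\Omega$. At the nodes, its Taylor polynomial of degree $q$ about $t=1$ approximates it within $2^{-q}$ times this bound.

Now put $Q^*=\sum c_i(Q_{t_i}-R_{t_i})\in\Pi_n$. If $C_1$ is large enough, then by \eqref{eq3.2} we have $\|Q^*\|\le C(\log n)\|Q\|$, and the jets of $Q^*$ and $Q$ at $y$ differ by at most $n^{-2}e^{nV(y)}\|Q\|$.

\textbf{Step 3: correction of the jet.} Let $\ell$ be extremal at $y$. At $y$, the polynomial $\cT_{n-1}(\ell)$ has value at least $ce^{nV(y)}$ and gradient at most $Cn^2e^{nV(y)}$. So the remaining error is the jet of $\cT_{n-1}(\ell)$ times an affine function with coefficients $O(\|Q\|)$. Add this product to $Q^*$.
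\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.5}]
Since $N_n(\R^d)\le n^d$, the exceptional event of Lemma \ref{lem6.2} contributes $O(n^{-d})$ to all second moments. It remains to treat the $O(\log n)$ layers
\[
Y_s=\Omega_{(1+\eta)s}\setminus\Omega_s,\qquad s=n^{-2}(1+\eta)^k\le n^{C_0}.
\]
By the triangle inequality for standard deviations, it suffices to prove both bounds for one layer.

Let $\mathcal X$ be a maximal $\eta/M$-separated subset of $(\partial\Omega_s,\Delta_s)$. By Lemma \ref{lem3.4}(a), it has at most $CM^{d-1}$ points. The tubes $Y(x)$, $x\in\mathcal X$, cover $Y_s$. Indeed, if $F(y)=1+2s'$ and $y=(1+s')a'-s'b'$, then Lemma \ref{lem3.1}(b) shows that $(1+s)a'-sb'\in\partial\Omega_s$. So off the exceptional event,
\begin{equation}\label{eq6.5}
N_n(Y_s)\le M^{d-1}(\log n)^C .
\end{equation}
As $M\le n$, this bounds the mean.

Let $m=\lfloor\delta^{-1}(\log n)^{-4}\rfloor$. If $m=0$, then $M^2\le n(\log n)^4$, and \eqref{eq6.5} bounds the variance as well. Suppose that $m\ge1$. Choose a maximal $1/m$-separated subset $\{x_j\}$ of $\mathcal X$. Partition $Y_s$ into Borel sets $U_j$ so that $U_j$ is covered by the tubes $Y(x)$ with $x\in\mathcal X$ and $\Delta_s(x,x_j)\le1/m$. By Lemma \ref{lem3.4}(b), off the exceptional event,
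\begin{equation}\label{eq6.6}
\max_jN_n(U_j)\le(M/m)^d(\log n)^C .
\end{equation}

Let $L=\Omega_{2s}$. On $\Omega_s$ the metrics $\Delta_L$ and $\sqrt\lambda\,\Delta_s$ differ by at most $C\sqrt s=o(1/m)$. Hence the $x_j$ are $1/(2m)$-separated for $\Delta_L$, and $U_j$ lies within $\Delta_L$-distance $C/m$ of $x_j$. Pick any points $y_j\in U_j$, and let $\varphi_{y_j}$ be the polynomials of Lemma \ref{lem3.2}(d) for $L$ and $m$. By Lemma \ref{lem3.2}(b), $\sum_j\varphi_{y_j}^2\le C$ on $L$. For $P\in\Pi_n$, the product $P\varphi_{y_j}$ has the same jet at $y_j$ as $P$. So \eqref{eq2.1} and Lemma \ref{lem6.3} give
\[
\sum_j|J_{y_j}P|^2\le C(\log n)^2\sum_j\|P\varphi_{y_j}\|^2\le C(\log n)^2\|P\|^2 .
\]
Applying this to the $d+1$ columns of $J_x^*$, we obtain, for every $x\in\R^d$,
\begin{equation}\label{eq6.7}
\sum_j\sup_{y\in U_j}r(x,y)^2\le C(\log n)^2 .
\end{equation}

Now split the ordered pairs of zeros in $Y_s$ according to whether $r(x,y)\le\frac12$. For those pairs use Lemma \ref{lem2.1}(c) and \eqref{eq6.7}. For the others, which include the diagonal, \eqref{eq6.7} shows that each $x$ is paired with points from at most $C(\log n)^2$ of the sets $U_j$. Therefore
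\[
\Var[N_n(Y_s)]\le C(\log n)^2\Big(\E[N_n(Y_s)]\max_j\E[N_n(U_j)]+\E\big[N_n(Y_s)\max_jN_n(U_j)\big]\Big).
\]
By \eqref{eq6.5}, \eqref{eq6.6} and $M^2\delta=n$, this is at most
\[
M^{2d-1}\delta^d(\log n)^C=\frac{n^d}{M}(\log n)^C\le n^{d-1/2}(\log n)^C.\qedhere
\]
\end{proof}

\section{Appendix -- proof of Lemma \ref{lem2.1}}\label{sec7}

We use the Kac--Rice formula \cite[Theorems 6.2--6.4]{AW}. Let $f$ be a smooth Gaussian field from an open subset of $\R^k$ to $\R^k$, with $f(x)$ nondegenerate for each $x$. The formula states that its zeros have intensity
\[
p_{f(x)}(0)\,\E\big[\,|\det\nabla f(x)|\ \big|\ f(x)=0\big],
\]
where $p_{f(x)}$ is the density of $f(x)$. A weight attached to the zeros goes inside the conditional expectation.

For $f=G_n$, the density at $0$ is $(2\pi K_n(x,x))^{-d/2}$. This gives (b).

For the other parts we use $G_n^\circ$, which has the same zeros. Write $J_xG_n=(g,\zeta)$, where $g\in\R^d$ and $\zeta$ is a $d\times d$ matrix. All entries are independent standard Gaussians, and $\nabla G_n^\circ(x)=\zeta\Lambda(x)^{1/2}$. Since $\E|\det\zeta|=2^{d/2}\Gamma(\frac{d+1}2)/\sqrt\pi$, we obtain (a).

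For (c), apply the formula to the field $(x,y)\mapsto(G_n^\circ(x),(G_n^\theta)^\circ(y))$. The pair $(J_xG_n,J_yG_n^\theta)$ consists of $d$ independent rows with covariance
\[
\begin{bmatrix}I&R\\R^T&I\end{bmatrix},\qquad R=\theta J_xJ_y^* .
\]
Let $p_R$ be its density. Then $\rho_2^\theta(x,y)=\rho_1(x)\rho_1(y)\Psi(R)/\Psi(0)$, where
\[
\Psi(R)=\iint|\det\zeta|\,|\det\zeta'|\,p_R(0,\zeta,0,\zeta')\,d\zeta\,d\zeta' .
\]
The function $\Psi$ is smooth for $\|R\|<1$, and the substitution $\zeta'\mapsto-\zeta'$ shows that it is even. Hence $\Psi(R)-\Psi(0)=O(\|R\|^2)$ for $\|R\|\le\frac12$, which is (c).

For (d), apply the formula conditionally on $G_n$. It gives the stated identity with
\[
\psi_\theta(g,\zeta)=\frac{\E\big|\det(\theta\zeta+\sqrt{1-\theta^2}\,\zeta')\big|}{(1-\theta^2)^{d/2}\,\E|\det\zeta'|}\exp\Big(-\frac{\theta^2|g|^2}{2(1-\theta^2)}\Big),
\]
where $\zeta'$ is a standard Gaussian matrix. The numerator is a Gaussian convolution of $|\det|$. So $\psi_\theta$ is smooth, and all its derivatives are $O((1+|\zeta|)^d)$. \qed

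\begin{thebibliography}{99}

\bibitem{AGLS} M. Ancona, L. Gass, T. Letendre and M. Stecconi, \emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}, arXiv:2501.10226.

\bibitem{AADL} D. Armentano, J.-M. Aza\"is, F. Dalmao and J. R. Le\'on, \emph{Central limit theorem for the number of real roots of Kostlan Shub Smale random polynomial systems}, Amer. J. Math. 143 (2021), 1011--1042.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{Bar} M. Baran, \emph{Bernstein type theorems for compact sets in $\R^n$}, J. Approx. Theory 69 (1992).

\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011).

\bibitem{Cha} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields 143 (2009).

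\bibitem{DP} F. Dai and A. Prymak, \emph{Optimal polynomial meshes exist on any multivariate convex domain}, arXiv:2205.14111.

\bibitem{Das} M. Das, \emph{Real zeros of a random sum of orthogonal polynomials}, Proc. Amer. Math. Soc. 27 (1971).

\bibitem{DNNP} Y. Do, H. H. Nguyen, O. Nguyen and I. E. Pritsker, \emph{Central limit theorem for the number of real roots of random orthogonal polynomials}, arXiv:2111.09015.

\bibitem{Dub} M. Dubiner, \emph{The theory of multi-dimensional polynomial approximation}, J. Anal. Math. 67 (1995).

\bibitem{GW} A. Granville and I. Wigman, \emph{The distribution of the zeros of random trigonometric polynomials}, Amer. J. Math. 133 (2011).

\bibitem{Hua} X. Huang, \emph{Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem{Kac} M. Kac, \emph{On the average number of real roots of a random algebraic equation}, Bull. Amer. Math. Soc. 49 (1943).

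\bibitem{Kaz} B. Kazarnovskii, \emph{Around the `Fundamental Theorem of Algebra' (extended version)}, arXiv:2601.01458.

\bibitem{KL} A. Kro\'o and D. S. Lubinsky, \emph{Christoffel functions and universality in the bulk for multivariate orthogonal polynomials}, Canad. J. Math. 65 (2013).

\bibitem{LeP} T. Letendre and M. Puchol, \emph{Variance of the volume of random real algebraic submanifolds II}, arXiv:1707.09771.

\bibitem{Lub} D. S. Lubinsky, \emph{Universality limits in the bulk for arbitrary measures on compact sets}, J. Anal. Math. 106 (2008).

\bibitem{LP} D. S. Lubinsky and I. E. Pritsker, \emph{Variance of real zeros of random orthogonal polynomials}, arXiv:2101.06727.

\bibitem{LPX} D. S. Lubinsky, I. E. Pritsker and X. Xie, \emph{Expected number of real zeros for random linear combinations of orthogonal polynomials}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{Lun} M. Lundin, \emph{The extremal PSH for the complement of convex, symmetric subsets of $\R^N$}, Michigan Math. J. 32 (1985).

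\bibitem{Mas} N. B. Maslova, \emph{On the variance of the number of real roots of random polynomials}, Theory Probab. Appl. 19 (1974).

\bibitem{Mau} S. Ma`u, \emph{Extremal functions for real convex bodies: simplices, strips, and ellipses}, arXiv:1908.07118.

\bibitem{MP} V. D. Milman and A. Pajor, \emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. 1376, Springer, 1989.

\bibitem{SS} M. Shub and S. Smale, \emph{Complexity of Bezout's theorem II: volumes and probabilities}, in Computational Algebraic Geometry, Birkh\"auser, 1993.

\end{thebibliography}

\end{document}
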